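\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PA}{\mathbf{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Surv}{\mathcal{S}}

\begin{document}

\title{Survival of a branching population\\ in a spatial random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a branching random walk on $\Z^d$ whose laws of reproduction and displacement are attached to the sites. They are i.i.d.\ and constant in time, and individuals may die childless. Under a logarithmic ellipticity condition, we prove that the population survives with positive probability if and only if the growth exponent $\beta$ of its quenched mean is positive. In particular, the critical process dies out. The criterion holds in every dimension, for any finite set of steps and without symmetry. On survival, the population grows at rate $\beta$. Under uniform assumptions, we also show that the probability of being alive at time $n$ is at most $C(\beta^++\sqrt{\log n/n})$. The proofs sample a typical individual at the exit of a slab with a finite-horizon auxiliary process, and count the forks among its descendants.
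\end{abstract}

\paragraph*{A.M.S classification:} 60J80, 60K37, 92D25.

\section{Introduction}

A population in a heterogeneous habitat can persist in two ways. It can settle in a favourable region, or it can keep moving and leave every bounded set. For branching random walks in a fixed random environment on $\Z^d$, the first mechanism, called local survival, is well understood. When every individual has at least one child, it was characterized by Comets and Popov \cite{CP1,CP2} and by M\"uller \cite{Mu}. Growth rates were studied in \cite{GdH,CP2}.

When deaths are allowed, the first question is whether the population survives at all. Gantert, M\"uller, Popov and Vachkovskaia \cite{GMPV} answered it for nearest-neighbour steps on $\Z$, in terms of the Lyapunov exponents of a product of $2\times2$ random matrices. For a model on $\mathbb N$ without backward steps, Bartsch, Gantert and Kochler \cite{BGK} proved that survival is equivalent to exponential growth of the quenched mean. Both arguments are one-dimensional. To our knowledge, no criterion was known for $d\geq2$, or for $d=1$ with longer jumps. We refer to \cite{EP} for environments in which no site is supercritical, and to \cite{BCZ} for branching random walks on general graphs.

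More is known when the environment is renewed at each generation. Comets and Yoshida \cite{CY} showed that the sign of the growth exponent decides survival away from criticality. Garet and Marchand \cite{GM} proved extinction in the critical case with the block construction of Bezuidenhout and Grimmett \cite{BG}; see also \cite{GJ}. That construction uses the symmetries of the walk and independence in time. Neither is available in a fixed environment with a drift.

This article gives the criterion in every dimension. The model, which is defined precisely in Section \ref{sec:model}, is as follows:
\begin{itemize}
\item each site $x$ receives a reproduction law $\omega_x$ once and for all, and these laws are i.i.d.,
\item at each generation, an individual at $x$ is replaced by a random and possibly empty family, placed near $x$ according to $\omega_x$,
\item given the environment, individuals reproduce independently.
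\end{itemize}
Let $N_n$ be the size of generation $n$, and let $m_n(x)$ be its mean given the environment, starting from one individual at $x$. Then $n^{-1}\log m_n(x)$ converges to a constant $\beta$. We prove in Theorem \ref{th:main} that
\begin{equation}\label{eq:intro}
\text{the population survives with positive probability}\iff\beta>0,
\end{equation}
and that $n^{-1}\log N_n\to\beta$ almost surely on survival. The main difficulty is the case $\beta=0$, where the mean may still be unbounded. Under uniform assumptions, Theorem \ref{th:rate} adds the estimate
\[
\PA(N_n>0)\leq C\Big(\beta^++\sqrt{\tfrac{\log n}{n}}\Big).
\]
It applies to space-time environments as well, where it gives a rate in the theorem of \cite{GM}.

Our tool is the auxiliary process of Marguet \cite{Ma}, which has a discrete-time antecedent in Bansaye \cite{Ba}. It describes the lineage of a typical individual by weighting each transition with the mean number of descendants at a finite horizon. It requires no eigenfunction, and its Many-to-One formula separates a count term from a probability law. We take the exit of a slab as the horizon. The law of the typical individual then depends only on the environment inside the slab, so the environment in front of this individual is unbiased. This would fail for a spine built from an eigenfunction or from the survival probability.

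Suppose now that survival in a half-space is possible. Then, at every horizon, the typical individual has the same positive chance of founding two infinite lines of descent. These forks make the count term grow exponentially. When there is no space, this is close to the argument of Athreya and Karlin \cite{AK}. Fukushima and Yoshida \cite{FY} also deduce exponential growth from survival, for oriented linear systems.

\paragraph*{Outline.} In Section \ref{sec:model}, we define the process, state Theorem \ref{th:main}, treat the supercritical case and reduce the problem to a half-space. In Section \ref{sec:mto}, we introduce the auxiliary process and prove that survival forces $\beta>0$. Section \ref{sec:rate} contains the quantitative estimate. Section \ref{sec:other} gives consequences and examples. Two lemmas that adapt known arguments are proved in the appendix.

\paragraph*{Notation.} We write $\mathbb N=\{0,1,\dots\}$, $b^+=\max(b,0)$, and $|x|$ for the Euclidean norm of $x\in\mathbb R^d$. Generation $n$ is denoted by $V_n$, and $X_u$ is the position of the individual $u$. The population \emph{killed outside} $D\subset\Z^d$ is obtained by removing every individual born outside $D$, together with its descendants.

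\section{Definition of the process and survival criterion}\label{sec:model}

\paragraph*{The environment.} Let $d\geq1$, and let $\A\subset\Z^d$ be a finite set containing a nonzero vector. An offspring vector is an element $v=(v_a)_{a\in\A}$ of $\mathbb N^{\A}$, and its size is $\|v\|=\sum_av_a$. The environment $\omega=(\omega_x)_{x\in\Z^d}$ is an i.i.d.\ family of probability measures on $\mathbb N^\A$, with law $\PP$ and expectation $\E$. The shifts $(\sigma_y\omega)_x=\omega_{x+y}$ are ergodic for $y\neq0$. We set
\[
\mu_x(a)=\sum_vv_a\,\omega_x(v),\qquad \kappa_x(a)=\omega_x(v_a\geq1)\leq\mu_x(a).
\]

\paragraph*{The population.} An individual at $x$ draws $v$ from $\omega_x$ and is replaced by $v_a$ children at $x+a$, for each $a\in\A$. Let $P_x^\omega$ and $E_x^\omega$ be the quenched law and expectation, starting from one individual at $x$. The annealed law is $\PA=\E P_0^\omega$. We write $N_n=\#V_n$, $N_n(y)=\#\{u\in V_n:X_u=y\}$ and
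\[
\Surv=\{N_n>0\text{ for all }n\}.
\]
Let $M(x,x+a)=\mu_x(a)$ for $a\in\A$, the other entries being zero. Then $E_x^\omega[N_n(y)]=M^n(x,y)$ and $m_n(x)=\sum_yM^n(x,y)$.

Two assumptions are in force throughout.

\begin{assumption}\label{as:branch}
The means $\mu_0(a)$ are almost surely finite, and $\E[\omega_0(\|v\|\geq2)]>0$.
\end{assumption}

\begin{assumption}\label{as:ell}
There is a set $\A_0\subset\A\setminus\{0\}$ such that every nonzero element of $\A$ is a sum of elements of $\A_0$, and
\[
\E\big[|\log\kappa_0(a)|^d\big]<\infty\quad\text{for all }a\in\A_0.
\]
\end{assumption}

The second part of Assumption \ref{as:branch} only excludes a single random walker. The main example for Assumption \ref{as:ell} is that of \cite{CP1,GMPV}, where $\A_0$ consists of the $2d$ unit vectors, but oriented models are allowed too. Some condition of this kind is needed. For $d=1$ and $\A=\{1\}$, if $\log\mu_0(1)$ is integrable and $\log\kappa_0(1)$ is not, the population dies out whatever the growth of its mean \cite{SW}.

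\subsection{The growth exponent and the main result}

Let $\mathcal Z$ be the set of nonzero finite sums of elements of $\A_0$. For $\lambda\in\mathbb R$, define
\[
K_\lambda(x,y)=\sup_{j\geq0}e^{-\lambda j}M^j(x,y).
\]
If $z\in\mathcal Z$, following a path with steps in $\A_0$ shows that $\log K_\lambda(0,z)$ has an integrable negative part. We set
\begin{equation}\label{eq:beta}
\beta=\sup\big\{\lambda\in\mathbb R:\ \E[\log K_\lambda(0,z)]>0\text{ for some }z\in\mathcal Z\big\}.
\end{equation}
For $a\in\A_0$ we have $K_\lambda(0,a)\geq e^{-\lambda}\kappa_0(a)$, so $\beta\in(-\infty,+\infty]$.

\begin{thm}\label{th:main}
Under Assumptions \ref{as:branch} and \ref{as:ell}, the following hold for $\PP$-almost every $\omega$ and all $x\in\Z^d$.
\begin{enumerate}
\item We have $n^{-1}\log m_n(x)\to\beta$.
\item If $\beta\leq0$, then $P_x^\omega(\Surv)=0$.
\item If $\beta>0$, then $P_x^\omega(\Surv)>0$, and $n^{-1}\log N_n\to\beta$ holds $P_x^\omega$-almost surely on $\Surv$.
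\end{enumerate}
\end{thm}

Letting $\lambda\downarrow0$ in \eqref{eq:beta} and using monotone convergence, we get another form of the criterion. Survival is possible if and only if $\E[\log\sup_jM^j(0,z)]>0$ for some $z\in\mathcal Z$.

By translation invariance, it suffices to prove the theorem for $x=0$. Lemmas \ref{lem:lower} and \ref{lem:upper} give the first point, and survival when $\beta>0$. They follow standard subadditivity and embedding arguments, for which we refer to \cite{CP2,CY,RS}. Lemmas \ref{lem:fresh} to \ref{lem:inherit} describe the geometry of a surviving population. The central step is Proposition \ref{prop:key}, and the proof is completed in Section \ref{sub:end}.

\begin{lemma}\label{lem:lower}
Let $\lambda<\beta$. Almost surely, $\liminf n^{-1}\log m_n(0)\geq\lambda$. If moreover $\lambda>0$, then almost surely $P_0^\omega(\liminf n^{-1}\log N_n\geq\lambda)>0$.
\end{lemma}

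\begin{proof}
By \eqref{eq:beta} and monotone convergence, there are $z\in\mathcal Z$ and an integer $L$ such that
\[
\E\Big[\log\max_{1\leq j\leq L}e^{-\lambda j}E_0^\omega[N_j(z)\wedge L]\Big]>0.
\]
Let $j_k$ be the smallest maximizer in the environment $\sigma_{kz}\omega$. Set
\[
\rho_k=E_{kz}^\omega[N_{j_k}((k+1)z)\wedge L],\qquad t_k=\sum_{i<k}j_i,\qquad\Pi_k=\prod_{i<k}\rho_i.
\]
By the ergodic theorem, almost surely $\Pi_k\geq e^{\lambda t_k}$ for all large $k$. Fix $a\in\A_0$. For $t_k\leq n<t_{k+1}$,
\[
m_n(0)\geq\Pi_k\prod_{i<L}\kappa_{kz+ia}(a).
\]
The logarithm of the last product is stationary in $k$ and integrable, so it is $o(k)$. Since $k\leq n$, the first claim follows.

Now let $\lambda>0$. We select individuals recursively, starting with the initial one. For each individual selected at site $kz$ and time $t_k$, we select its descendants at site $(k+1)z$ and time $t_{k+1}$, keeping only the first $L$ if there are more. Given $\omega$, the numbers $Z_k$ of selected individuals form a Galton--Watson process in a varying environment. Its offspring means are $\rho_k$, and its offspring variances are at most $L\rho_k$. The martingale $Z_k/\Pi_k$ therefore satisfies
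\[
E_0^\omega\big[(Z_k/\Pi_k)^2\big]\leq1+L\sum_{i\geq1}\Pi_i^{-1}<\infty,
\]
so its limit is positive with positive probability. For $t_k\leq n\leq t_{k+1}$, we have $N_n\geq Z_{k+1}/L$, and $\Pi_{k+1}\geq e^{\lambda n}$ if $k$ is large. This proves the second claim.
\end{proof}

\begin{lemma}\label{lem:upper}
Almost surely, $\limsup n^{-1}\log m_n(0)\leq\beta$.
\end{lemma}

\begin{proof}
See Appendix \ref{app:upper}.
\end{proof}

\subsection{Traps and half-spaces}

Since the ellipticity is not uniform, we need the following lemma.

\begin{lemma}\label{lem:fresh}
Let $D'\subset D\subset\Z^d$ be deterministic sets with $0\in D$, and let $a\in\A_0$. The following hold $\PA$-almost surely.
\begin{enumerate}
\item If the population killed outside $D$ has infinitely many individuals in $D'$, then infinitely many of them draw an offspring vector with $v_a\geq1$.
\item On $\Surv$, infinitely many sites are visited, and infinitely many individuals have at least two children.
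\end{enumerate}
\end{lemma}

\begin{proof}
Reveal the offspring vectors of the killed population one at a time, in breadth-first order. Under $\PA$, given the vectors already revealed, the first vector drawn at a new site has law $\E[\omega_0]$. If infinitely many sites of $D'$ are visited, the first point follows from the conditional Borel--Cantelli lemma. Otherwise some $y\in D'$ is visited infinitely often. Given $\omega$, the vectors drawn at $y$ are i.i.d.\ and $\kappa_y(a)>0$, so the first point follows again.

Now take $D=\Z^d$. By the first point, if $y$ is visited infinitely often, then so are $y+a,y+2a,\dots$ Hence infinitely many sites are visited on $\Surv$. The last claim follows from Assumption \ref{as:branch}, by applying the conditional Borel--Cantelli lemma to the first vector drawn at each site.
\end{proof}

We call $\ell\in\mathbb R^d$ \emph{admissible} if $\ell\cdot a_0>0$ for some $a_0\in\A_0$. Given an admissible $\ell$, we fix such a step $a_0$ and write
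\[
H=\{x\in\Z^d:\ell\cdot x\geq0\},\qquad R=\max_{a\in\A}|\ell\cdot a|.
\]
Let $\mathcal W$ be the linear span of $\A$, which is also the span of $\A_0$. The next lemma is a version of the recurrence criterion of \cite{CP2,Mu}.

\begin{lemma}\label{lem:dich}
If $\PA(\Surv)>0$, then at least one of the following holds.
\begin{itemize}
\item[\rm(H)] There is an admissible $\ell$ such that $\inf_u\ell\cdot X_u>-\infty$, $\PA$-almost surely.
\item[\rm(T)] Every nonzero $\ell\in\mathcal W$ is admissible, and $\PP(M^j(0,0)>1)>0$ for some $j\geq1$.
\end{itemize}
\end{lemma}

\begin{proof}
See Appendix \ref{app:dich}.
\end{proof}

In case (T), we fix $j$ and call $y$ a \emph{trap} if $M^j(y,y)>1$. By ergodicity, for each $a\in\A_0$ the ray $\mathbb Na$ almost surely contains infinitely many traps.

Consider a measurable, translation-invariant property $\mathcal P$ of the family tree with its positions. We say that $\mathcal P$ is \emph{inherited} if a tree has it whenever one of its subtrees does. Here a subtree may be rooted at any individual and may omit branches. Examples are survival, the existence of a site visited infinitely often, and $\liminf n^{-1}\log N_n\geq\lambda$.

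\begin{lemma}\label{lem:inherit}
Let $\mathcal P\subset\Surv$ be an inherited property with $\PA(\mathcal P)>0$.
\begin{enumerate}
\item In case {\rm(H)}, almost surely, for all $y\in H$, the population killed outside $H$ has the property $\mathcal P$ with positive $P_y^\omega$-probability.
\item In both cases, $\mathcal P$ holds $\PA$-almost surely on $\Surv$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (H), choose $b\geq0$ with $\PA(\mathcal P,\ \inf_u\ell\cdot X_u\geq-b)>0$. By ergodicity, the ray $y+\mathbb Na_0$ almost surely contains a site $x$ such that $\ell\cdot x\geq b$ and
\[
P_x^\omega\Big(\mathcal P,\ \inf_u\ell\cdot(X_u-x)\geq-b\Big)>0.
\]
With positive probability, a line of descent follows the ray from $y$ to $x$. This proves the first point. The same argument without the constraint shows that, in both cases, almost surely $P_y^\omega(\mathcal P)>0$ for all $y$.

For the second point we use a restart argument. Let $\ell$ be admissible, and let $\mathcal Q$ be an inherited property which the population killed outside $H$ has with $\PA$-probability $p>0$. We claim that
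\begin{equation}\label{eq:restart}
\mathcal Q\text{ holds $\PA$-almost surely on }\Big\{\sup_u\ell\cdot X_u=\infty\Big\}.
\end{equation}
Let $\mathcal F_n$ be generated by the generations up to time $n$, without the environment. Suppose that $n$ is the first generation with an individual in $\{\ell\cdot x\geq k\}$. No individual has yet reproduced in this half-space, so its environment is still i.i.d.\ given $\mathcal F_n$. Hence $\PA(\mathcal Q\mid\mathcal F_n)\geq p$. On the event in \eqref{eq:restart} this happens for infinitely many $n$, and L\'evy's zero-one law proves the claim.

In case (H), on $\Surv$, there is an integer $k$ such that $\{\ell\cdot x\geq-k\}$ contains infinitely many individuals. Repeated use of Lemma \ref{lem:fresh}(1) with $a=a_0$ gives $\sup_u\ell\cdot X_u=\infty$. The first point and \eqref{eq:restart} then give the result.

In case (T), let $\mathcal Q$ be the existence of a site visited infinitely often. For an admissible $\ell$, choose a trap $y\in\mathbb Na_0$ with $\ell\cdot y\geq jR$. The returns to $y$ after $j$ generations define a supercritical Galton--Watson process whose lineages stay in $H$. So \eqref{eq:restart} applies to every nonzero $\ell\in\mathcal W$. We use it for the vectors of a basis of $\mathcal W$ and their opposites. On $\Surv$, the set of visited sites is an infinite subset of $\mathcal W$, so it is unbounded in one of these directions. Hence some site $x$ is visited in infinitely many generations $n$. At these times, $P_0^\omega(\mathcal P\mid\mathcal F_n)\geq P_x^\omega(\mathcal P)>0$. L\'evy's zero-one law under $P_0^\omega$ ends the proof.
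\end{proof}

\section{A typical individual at the exit of a slab: Many-to-One formula and forks}\label{sec:mto}

In this section, $\ell$ is an admissible vector.

\subsection{The auxiliary process}

For $s\geq0$, let $D_s=\{x\in\Z^d:0\leq\ell\cdot x<s\}$. Define
\[
\LL_s=\{u:\ \ell\cdot X_u\geq s\text{ and all strict ancestors of $u$ lie in }D_s\},\qquad w_s(x)=E_x^\omega[\#\LL_s].
\]
Thus $w_s=0$ outside $H$, $w_s=1$ on $H\setminus D_s$, and $w_s=Mw_s$ on $D_s$. No individual of $\LL_s$ descends from another one. Following the ray $\mathbb Na_0$, we get
\begin{equation}\label{eq:ray}
\log w_s(0)\geq-\sum_{0\leq i<s/(\ell\cdot a_0)}|\log\kappa_{ia_0}(a_0)|.
\end{equation}

When $w_s(0)<\infty$, the \emph{auxiliary process} $Y^{(s)}$ is the Markov chain started from $0$ with transitions
\[
\widehat P^{(s)}(x,y)=M(x,y)\frac{w_s(y)}{w_s(x)},\qquad x\in D_s,
\]
stopped at its exit time $\tau$ from $D_s$. This is the construction of \cite{Ma}, with $w_s$ in place of the mean population size at a fixed time. We write $P^\omega$ and $E^\omega$ for its law and expectation, and $\pi_s$ for the law of $Y^{(s)}_\tau$.

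\begin{lemma}\label{lem:mto}
Assume that $w_s(0)<\infty$ almost surely. Then $\tau$ is almost surely finite and, for every non-negative function $F$ of finite paths,
\begin{equation}\label{eq:mto}
E_0^\omega\Big[\sum_{u\in\LL_s}F(\text{ancestral path of }u)\Big]=w_s(0)\,E^\omega\big[F(Y^{(s)}_i,\ i\leq\tau)\big].
\end{equation}
Moreover, let $f(y)=f(0)\circ\sigma_y$, where $f(0)\geq0$ is a measurable function of $(\omega_x)_{x\in H}$. Then
\begin{equation}\label{eq:unbiased}
\E[\pi_s(f)]=\E[f(0)].
\end{equation}
\end{lemma}

\begin{proof}
Take a path $0=x_0,\dots,x_n$ with $x_0,\dots,x_{n-1}\in D_s$ and $\ell\cdot x_n\geq s$. The mean number of individuals with this ancestral path is $\prod_{i<n}M(x_i,x_{i+1})$. By telescoping, the probability of the path for $Y^{(s)}$ is this product divided by $w_s(0)$. These probabilities add up to one, which gives $\tau<\infty$ and \eqref{eq:mto}.

The measure $\pi_s$ is therefore a function of $(\omega_x)_{x\in D_s}$, and it is carried by $\{\ell\cdot y\geq s\}$. For such $y$, the sets $y+H$ and $D_s$ are disjoint. Hence $\pi_s(y)$ and $f(y)$ are independent, and summing over $y$ gives \eqref{eq:unbiased}.
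\end{proof}

We next compare the count term with $\beta$. Let $w_s^T(0)$ be the mean number of individuals of $\LL_s$ whose generation is at most $T$. It is finite, and it also satisfies \eqref{eq:ray} when $T\geq s/(\ell\cdot a_0)$.

\begin{lemma}\label{lem:iterate}
For $s>0$ and every integer $T\geq s/(\ell\cdot a_0)$, we have $\E[\log w_s^T(0)]\leq T\beta^+$.
\end{lemma}

\begin{proof}
Let $Q(0,y)$ be the contribution to $w_s^T(0)$ of the individuals located at $y$. Set $Q(x,x+y)=Q(0,y)\circ\sigma_x$ and $w(x)=\sum_yQ(x,y)$. Let $\xi$ be the Markov chain started from $0$ with transitions $Q(x,y)/w(x)$. The quantity $Q^k\mathbf 1(0)$ is the mean size of a set of individuals whose generations are at most $kT$. Therefore
\[
\sum_{n\leq kT}m_n(0)\geq Q^k\mathbf 1(0)=E^\omega\Big[\prod_{i<k}w(\xi_i)\Big].
\]
The row $Q(x,\cdot)$ depends only on the environment in $x+D_s$. Along any possible trajectory of $\xi$, the slabs $\xi_i+D_s$ are disjoint. After averaging over $\omega$, the variables $w(\xi_i)$ are thus i.i.d.\ copies of $w_s^T(0)$.

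Let $\gamma<\E[\log w_s^T(0)]$. By the strong law of large numbers, for almost every $\omega$, the right-hand side above is at least $e^{k\gamma}/2$ for large $k$. Lemma \ref{lem:upper} then gives $\gamma\leq T\beta^+$.
\end{proof}

\subsection{Forks among the infinite lines of descent}

\begin{prop}\label{prop:key}
Assume that $\PA(\Surv)>0$ and that {\rm(H)} holds for $\ell$. Then $\E[\log w_s(0)]>0$ for some $s>0$.
\end{prop}

\begin{proof}
If $\PP(w_s(0)=\infty)>0$ for some $s$, the expectation is $+\infty$ by \eqref{eq:ray}. We may therefore assume that $w_s(0)<\infty$ almost surely, for every $s$.

\emph{Step 1: infinite lines cross every slab.} Fix $s>0$. The set $\LL_s$ is almost surely finite. Suppose that the population killed outside $D_s$ has infinitely many individuals in $D_s\cap\{\ell\cdot x\geq i\,\ell\cdot a_0\}$, for some $i\in\mathbb N$. By Lemma \ref{lem:fresh}(1), infinitely many of them have a child displaced by $a_0$. Only finitely many of these children belong to $\LL_s$, so the same property holds for $i+1$. This is impossible for large $i$. The population killed outside $D_s$ is thus almost surely finite. Consequently, every infinite line of descent in $H$ passes through $\LL_s$.

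\emph{Step 2: forks have positive probability.} Call an individual \emph{immortal} if it starts an infinite line of descent contained in $H$. Let $q(y)$ be the quenched probability that an individual at $y$ is immortal. By Lemma \ref{lem:inherit}(1) and K\"onig's lemma, almost surely $q(y)>0$ for all $y\in H$.

Let $g_r(0)$ be the $P_0^\omega$-probability that generation $r$ of the population killed outside $H$ contains at least two immortal individuals. By Assumption \ref{as:branch}, there is almost surely some $k$ with $k\,\ell\cdot a_0\geq R$ and $\omega_{ka_0}(\|v\|\geq2)>0$. With positive probability, a line of descent follows the ray to $ka_0$ and has at least two children there. These children lie in $H$, so $g_{k+1}(0)>0$. We can therefore fix a deterministic $r\geq1$ such that
\[
\delta:=\E[g_r(0)]>0.
\]
Set $g(y)=g_r(0)\circ\sigma_y$ and $h=(r+1)R$.

\emph{Step 3: counting immortal individuals.} Let $I_k$ be the quenched mean number of immortal individuals in $\LL_{kh}$. By the branching property and \eqref{eq:mto},
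\[
I_k=w_{kh}(0)\,\pi_{kh}(q)\leq w_{kh}(0),\qquad I_0=q(0).
\]
By Step 1, each immortal individual of $\LL_{kh}$ has an immortal descendant in $\LL_{(k+1)h}$.

Now consider an individual of $\LL_{kh}$ located at $y$. With probability $g(y)$, it starts two infinite lines in $y+H\subset H$ which separate within $r$ generations. Since $\ell\cdot y<kh+R$, they separate before reaching level $(k+1)h$. The individual then has at least two immortal descendants in $\LL_{(k+1)h}$. Using \eqref{eq:mto} again, we obtain
\begin{equation}\label{eq:gain}
I_{k+1}\geq I_k+w_{kh}(0)\,\pi_{kh}(g)\geq I_k\big(1+\pi_{kh}(g)\big).
\end{equation}
Since $\log(1+t)\geq t\log2$ on $[0,1]$, it follows that
\begin{equation}\label{eq:sum}
\log w_{kh}(0)\geq\log q(0)+\log2\sum_{i<k}\pi_{ih}(g).
\end{equation}
By \eqref{eq:unbiased}, each term $\pi_{ih}(g)$ has expectation $\delta$.

\emph{Step 4: averaging.} We do not know whether $\log q(0)$ is integrable, so we truncate. For $t>0$, let $\Gamma_t=\{q(0)<e^{-t}\}$. Let $U_k$ be the sum in \eqref{eq:ray} for $s=kh$. Using \eqref{eq:ray} on $\Gamma_t$ and \eqref{eq:sum} on its complement, we get
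\[
\frac1k\E[\log w_{kh}(0)]\geq-\frac tk+\big(\delta-\PP(\Gamma_t)\big)\log2-\E\Big[\frac{U_k}k\mathbf 1_{\Gamma_t}\Big].
\]
The variable $U_k$ is a sum of $O(k)$ i.i.d.\ integrable variables, so the family $(U_k/k)_{k\geq1}$ is uniformly integrable. Moreover, $\PP(\Gamma_t)\to0$ as $t\to\infty$. Letting first $k$ and then $t$ tend to infinity gives
\[
\liminf_{k\to\infty}\frac1k\E[\log w_{kh}(0)]\geq\delta\log2>0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{sub:end}

The first point follows from Lemmas \ref{lem:lower} and \ref{lem:upper}.

For the second point, we assume that $\PA(\Surv)>0$ and prove that $\beta>0$. We apply Lemma \ref{lem:dich}. In case (T), take $a\in\A_0$ and a trap $y=ka$. Then
\[
m_{k+ij}(0)\geq M^k(0,y)\,M^j(y,y)^i
\]
grows exponentially in $i$, so $\beta>0$. In case (H), Proposition \ref{prop:key} and monotone convergence give $s$ and $T\geq s/(\ell\cdot a_0)$ with $\E[\log w_s^T(0)]>0$. Then $\beta>0$ by Lemma \ref{lem:iterate}.

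For the third point, let $0<\lambda<\beta$. By Lemma \ref{lem:lower}, the inherited property $\liminf n^{-1}\log N_n\geq\lambda$ has positive probability in almost every environment. In particular, $P_0^\omega(\Surv)>0$ almost surely. By Lemma \ref{lem:inherit}(2), this property holds almost surely on $\Surv$, and we let $\lambda\uparrow\beta$. Conversely, Markov's inequality and the Borel--Cantelli lemma give $N_n\leq n^2m_n(0)$ for all large $n$. Hence $\limsup n^{-1}\log N_n\leq\beta$. \qed

\section{The survival probability near criticality}\label{sec:rate}

Inequality \eqref{eq:gain} has a finite-horizon version. Combined with a Many-to-One formula for forks, it bounds the probability of being alive at time $n$. We use the following uniform hypothesis.

\begin{assumption}\label{as:unif}
There are $\varepsilon\in(0,1)$ and $\ell\in\mathbb R^d$ such that, almost surely,
\[
\min_{a\in\A}\omega_0(v_a\geq2)\geq\varepsilon,\qquad\sum_v\|v\|^2\omega_0(v)\leq\varepsilon^{-1},\qquad\sum_{a\in\A}\mu_0(a)e^{-\ell\cdot a}\leq1-\varepsilon.
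\]
\end{assumption}

It implies that $\varepsilon\leq\mu_0(a)\leq\varepsilon^{-1}$, and that Assumptions \ref{as:branch} and \ref{as:ell} hold with $\A_0=\A\setminus\{0\}$. The last condition keeps the process away from local survival.

\begin{thm}\label{th:rate}
Under Assumption \ref{as:unif}, there is a constant $C$, depending only on $\A$, $\ell$ and $\varepsilon$, such that for all $n\geq2$,
\[
\PA(N_n>0)\leq C\Big(\beta^++\sqrt{\frac{\log n}n}\Big).
\]
In particular, $\PA(\Surv)\leq C\beta^+$.
\end{thm}

The first term has the right order in a deterministic environment, where $N_n$ is a Galton--Watson process. The exponent $1/2$ cannot be improved in this generality. Indeed, for $d=1$ and $\A=\{1\}$, a critical process with non-constant $\mu_0(1)$ is alive at time $n$ with probability of order $n^{-1/2}$ \cite{Ko}.

If $\ell$ is not admissible, then $m_n(0)\leq(1-\varepsilon)^n$ and the theorem is immediate. We assume from now on that $\ell$ is admissible. All constants, and the meaning of ``large $s$'', depend only on $\A$, $\ell$ and $\varepsilon$.

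Choose $c>0$ such that $(1-\varepsilon)e^{c|a|}\leq e^{-c}$ for all $a\in\A$. By induction on $n$,
\[
\sum_yM^n(x,y)\,e^{-\ell\cdot(y-x)+c|y-x|}\leq e^{-cn}.
\]
Writing $G=\sum_{n\geq0}M^n$, we deduce that
\begin{align}
G(x,y)&\leq Ce^{-c|y-x|}&&\text{if }\ell\cdot y\leq\ell\cdot x,\label{eq:back}\\
\sum_{y:\,\ell\cdot y\leq b}M^n(x,y)&\leq e^{b-cn}&&\text{if }x\in H,\ b\in\mathbb R.\label{eq:slow}
\end{align}
By \eqref{eq:slow} and \eqref{eq:ray}, we have $w_s\leq Ce^s$ and $w_s(0)\geq e^{-Cs}$ for $s\geq1$. Set
\[
q_s(x)=P_x^\omega(\LL_s\neq\emptyset),\qquad\bar q(s)=\E[q_s(0)].
\]
The proof compares two bounds on $w_s(0)/q_s(0)$, which is the mean size of $\LL_s$ given that it is not empty. Lemma \ref{lem:forklow} is the lower bound. Lemmas \ref{lem:forkup} and \ref{lem:spine} give the upper bound.

\begin{lemma}\label{lem:forklow}
For all $s>0$,
\[
\E\Big[\log\frac{w_s(0)}{q_s(0)}\Big]\geq\varepsilon^3\log2\,\Big\lfloor\frac s{2R}\Big\rfloor\,\bar q(s).
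\]
\end{lemma}

\begin{proof}
Let $h=2R$ and $J=\lfloor s/h\rfloor$. Call an individual \emph{successful} if it belongs to $\LL_s$ or has a descendant in $\LL_s$. For $k\leq J$, the mean number of successful individuals in $\LL_{kh}$ is $I_k=w_{kh}(0)\pi_{kh}(q_s)$. We have $I_0=q_s(0)$ and $I_J\leq w_s(0)$.

Let $k<J$, and consider an individual of $\LL_{kh}$ located at $y$. Both it and its children lie below level $(k+1)h$. Since $q_s(y)\leq Mq_s(y)\leq\varepsilon^{-1}\max_aq_s(y+a)$, it has two successful children with probability at least
\[
\varepsilon\max_aq_s(y+a)^2\geq\varepsilon^3q_s(y)^2.
\]
Counting as in \eqref{eq:gain} and using Jensen's inequality, we get
\[
I_{k+1}\geq I_k+\varepsilon^3w_{kh}(0)\,\pi_{kh}(q_s^2)\geq I_k\big(1+\varepsilon^3\pi_{kh}(q_s)\big).
\]
For $y\in H$ we have $q_s(y)\geq q_s(0)\circ\sigma_y$, so \eqref{eq:unbiased} gives $\E[\pi_{kh}(q_s)]\geq\bar q(s)$. It remains to take logarithms and to sum over $k<J$.
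\end{proof}

The next lemma is the analogue of the Many-to-One formula for forks of \cite{Ma}, in the form of an inequality.

\begin{lemma}\label{lem:forkup}
For $s>0$, let $\Phi_s=E^\omega\big[\sum_{i<\tau}w_s(Y_i^{(s)})\big]$. Then $w_s(0)/q_s(0)\leq1+\varepsilon^{-3}\Phi_s$.
\end{lemma}

\begin{proof}
Let $G_s(x)$ be the mean total number of individuals at $x$ in the population started from $0$ and killed outside $D_s$. We sort the ordered pairs of distinct individuals of $\LL_s$ by their most recent common ancestor. Since $w_s(x)\geq\varepsilon w_s(x+a)$ for $x\in D_s$ and $a\in\A$, we obtain
\begin{align*}
E_0^\omega[\#\LL_s(\#\LL_s-1)]&\leq\varepsilon^{-1}\sum_{x\in D_s}G_s(x)\max_aw_s(x+a)^2\\
&\leq\varepsilon^{-3}\sum_{x\in D_s}G_s(x)w_s(x)^2=\varepsilon^{-3}w_s(0)\Phi_s.
\end{align*}
The last equality holds because the mean number of visits of $Y^{(s)}$ to $x\in D_s$ is $G_s(x)w_s(x)/w_s(0)$. We conclude with the Cauchy--Schwarz inequality $w_s(0)^2\leq q_s(0)E_0^\omega[(\#\LL_s)^2]$.
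\end{proof}

\begin{lemma}\label{lem:spine}
For large $s$, we have $\E[\log(1+\Phi_s)]\leq C\big(\beta^+s+\sqrt{s\log s}\big)$.
\end{lemma}

\begin{proof}
We use the following inequality \cite[Theorem 6.7]{BLM}. Let $Z$ be a function of finitely many independent variables, and let $Z_i$ be its infimum over the $i$th variable. If $\sum_i(Z-Z_i)^2\leq B$ almost surely, where $B$ is a constant, then $\PP(Z>\E Z+t)\leq e^{-t^2/(2B)}$ for all $t>0$.

Let $T=\lceil C_1s\rceil$ with $C_1\geq1/(\ell\cdot a_0)$. By \eqref{eq:slow}, we can choose $C_1$ such that
\begin{equation}\label{eq:trunc}
w_{s'}(0)\leq w_{s'}^T(0)+1\quad\text{for all }s\geq1\text{ and }0<s'\leq s.
\end{equation}
The variable $Z=\log w_{s'}^T(0)$ depends on finitely many sites. Give each path counted in $w_{s'}^T(0)$ a probability proportional to its weight $\prod_iM(x_i,x_{i+1})$. Let $\nu_x$ be the mean number of visits to $x\in D_{s'}$ under this law. Then $\sum_x\nu_x\leq T$.

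The matrix $M(x,y)e^{-\ell\cdot(y-x)}$ has row sums at most $1-\varepsilon$, and it gives the same weights to loops as $M$. The first-return loops at $x$ thus have total weight at most $1-\varepsilon$. A counted path with exactly $j\geq1$ visits to $x$ is obtained by inserting $j-1$ such loops in a counted path with one visit. Hence exactly $j$ visits have probability at most $(1-\varepsilon)^{j-1}$, and $\nu_x\leq\varepsilon^{-2}$.

Replacing $\omega_x$ by another law that satisfies Assumption \ref{as:unif} multiplies each $\mu_x(a)$ by at least $\varepsilon^2$. By Jensen's inequality, this decreases $Z$ by at most $2|\log\varepsilon|\,\nu_x$. Since $\sum_x\nu_x^2\leq\varepsilon^{-2}T$, the concentration inequality and Lemma \ref{lem:iterate} give
\begin{equation}\label{eq:tail}
\PP\big(\log w_{s'}^T(0)>T\beta^++t\big)\leq e^{-t^2/(Cs)},\qquad t>0,\ 0<s'\leq s.
\end{equation}

For $y\in D_s$, set $W_y=w_{s-\ell\cdot y}(0)\circ\sigma_y$, so that $W_y\leq Ce^s$. Let $W$ be the maximum of $W_y$ over $y\in D_s$ with $|y|\leq s^2$. By \eqref{eq:trunc}, \eqref{eq:tail} and a union bound over $O(s^{2d})$ sites,
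\begin{equation}\label{eq:max}
\E[\log(1+W)]\leq C\big(\beta^+s+\sqrt{s\log s}\big).
\end{equation}

Let $x\in D_s$ with $|x|\leq s^2/2$. We cut each path counted in $w_s(x)$ at the first point where its scalar product with $\ell$ is minimal. By \eqref{eq:back},
\[
w_s(x)\leq\sum_{y\in D_s,\ \ell\cdot y\leq\ell\cdot x}G(x,y)W_y\leq CW+Ce^s\sum_{|z|>s^2/2}e^{-c|z|}\leq C(1+W).
\]
Finally, \eqref{eq:slow} and the bounds on $w_s$ give
\[
P^\omega(\tau>i)\leq\frac1{w_s(0)}\sum_{x\in D_s}M^i(0,x)w_s(x)\leq e^{Cs-ci}.
\]
For $C_2$ large enough, the indices $i>C_2s$ therefore contribute at most $1$ to $\Phi_s$. For the other indices, $|Y_i^{(s)}|\leq s^2/2$ when $s$ is large. Thus $\Phi_s\leq Cs(1+W)$, and \eqref{eq:max} ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rate}]
The three lemmas give $\bar q(s)\leq C(\beta^++\sqrt{\log s/s})$ for large $s$. Take $s=cn/2$. By \eqref{eq:slow}, generation $n$ contains an individual with $\ell\cdot X_u\leq s$ with probability at most $e^{-cn/2}$.

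Suppose that it contains an individual with $\ell\cdot X_u>s$. Consider an ancestor of this individual whose position $y$ minimizes $\ell\cdot y$. Then $\ell\cdot y\leq0$, and this ancestor starts a line of descent that reaches level $\ell\cdot y+s$ inside $y+H$. A union bound over the possible ancestors gives
\[
P_0^\omega(N_n>0)\leq e^{-cn/2}+\sum_{y:\,\ell\cdot y\leq0}G(0,y)\;q_s(0)\circ\sigma_y.
\]
By \eqref{eq:back}, it follows that $\PA(N_n>0)\leq e^{-cn/2}+C\bar q(cn/2)$. This proves the theorem for large $n$, and we increase $C$ to cover the remaining values.
\end{proof}

\section{Further comments and examples}\label{sec:other}

\subsection{Continuity of the phase transition}

Suppose that each newborn is kept with probability $p\in(0,1]$, independently of everything else. Let $\vartheta(p)$ be the annealed survival probability of the thinned population.

\begin{cor}\label{cor:thin}
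Under Assumptions \ref{as:branch} and \ref{as:ell}, we have $\vartheta(p)>0$ if and only if $p>p_c:=e^{-\beta}$. Moreover, $\vartheta$ is continuous on $(0,1]$.
\end{cor}

\begin{proof}
The thinned process satisfies both assumptions and has mean matrix $pM$. Its exponent is $\beta+\log p$, so the first claim follows from Theorem \ref{th:main}. The function $\vartheta$ is a decreasing limit of continuous non-decreasing functions, so it is right-continuous.

For left-continuity at $p>p_c$, we argue as in \cite{BK}. Give the individuals independent uniform labels in $[0,1]$, and keep a newborn if its label is less than $p$. Fix $p'\in(p_c,p)$. Say that a tree has the property $\mathcal P$ if Bernoulli percolation with parameter $p'/p$ on it almost surely has an infinite cluster. This property is inherited. By the first claim and Kolmogorov's zero-one law, the thinned tree has it with positive probability. By Lemma \ref{lem:inherit}(2), it then holds almost surely on survival. So, on survival, there is an infinite line of descent whose labels are all less than $p$ and eventually less than $p'$. Their supremum is less than $p$, which gives $\vartheta(p-)=\vartheta(p)$.
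\end{proof}

\subsection{A drifting population in a random habitat}

Let $\A$ be the set of unit vectors, let $\ell\neq0$, and set $\Lambda=d^{-1}\sum_i\cosh\ell_i>1$. An individual at $x$ has a Poisson number of children with mean $b_x$. The $b_x$ are i.i.d.\ with values in $[b_-,b_+]\subset(0,\Lambda)$. Each child is displaced independently, by $a$ with probability $e^{\ell\cdot a}/(2d\Lambda)$.

Here $\sum_a\mu_x(a)e^{-\ell\cdot a}=b_x/\Lambda$, so Assumption \ref{as:unif} holds. By \eqref{eq:slow}, every finite set is eventually empty. On the other hand, Jensen's inequality gives $\E[\log m_n(0)]\geq n\E[\log b_0]$, and so $\beta\geq\E[\log b_0]$ by bounded convergence. If $\E[\log b_0]>0$, the population can therefore survive, but only by moving away. In this case $p_c\in(0,1)$, and the thinned population dies out at $p_c$. Theorem \ref{th:rate} gives $\vartheta(p)\leq C(p-p_c)$ on $[p_c,1]$.

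\subsection{Oriented and space-time environments}

For $d=1$ and $\A=\{1\}$, we have $\beta=\E[\log\mu_0(1)]$, and Theorem \ref{th:main} gives back the criterion of Smith and Wilkinson \cite{SW}. The model of \cite{BGK} corresponds to $\A=\{0,1\}$.

If all the steps have last coordinate $1$, this coordinate plays the role of time. We then obtain the space-time model of \cite{CY,GM}, with different integrability conditions and with displacements that may be random and asymmetric. In this case, the last condition of Assumption \ref{as:unif} follows from the second one, by taking for $\ell$ a large multiple of the last basis vector.

\appendix

\section{Proof of Lemma \ref{lem:upper}}\label{app:upper}

We may assume that $\beta<\infty$, and we fix $\lambda>\beta$. For $z\in\mathcal Z$, the array $(\log K_\lambda(iz,jz))_{i<j}$ is superadditive, stationary and ergodic. By \eqref{eq:beta}, its entries are integrable with non-positive means. Kingman's theorem gives, almost surely,
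\begin{equation}\label{eq:kingman}
\lim_{k\to\infty}k^{-1}\log K_\lambda(0,kz)\leq0\quad\text{for all }z\in\mathcal Z.
\end{equation}

We next bound the cost of straight segments. Let $c=1+\max_{a\in\A_0}\E|\log\kappa_0(a)|$. For $a\in\A_0$, let $S_n$ be a sum of $n$ independent copies of $|\log\kappa_0(a)|$. These variables have a finite $d$th moment and a mean smaller than $c$. The theorem of Baum and Katz \cite{BaK}, due to Spitzer when $d=1$, then states that
\[
\sum_{n\geq1}n^{d-2}\,\PP(S_n>cn)<\infty.
\]
For $2k\leq n<4k$, we have $\PP(S_{2k}>4ck)\leq\PP(S_n>cn)$. Hence $k^{d-1}\PP(S_{2k}>4ck)$ is summable when $k$ runs over the powers of two.

Cut each line $y+\Z a$ into consecutive blocks of $2k$ sites, and fix $B\in\mathbb N$. The segments $\{y+ia:0\leq i<2k\}$ with $|y|\leq Bk$ meet $O(k^{d-1})$ blocks in total, and each segment meets at most two. By the Borel--Cantelli lemma, almost surely, for every $B$ and every large enough power of two $k$,
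\begin{equation}\label{eq:segments}
\prod_{0\leq i<2k}\kappa_{y+ia}(a)\geq e^{-8ck}\quad\text{for all }a\in\A_0\text{ and }|y|\leq Bk.
\end{equation}

Fix an integer $J\geq1$. For $n\geq J$, let $k$ be a power of two with $n/J\leq k<2n/J$. By Assumption \ref{as:ell}, any $x$ with $M^n(0,x)>0$ can be written as $x=\sum_{a\in\A_0}n_aa$, with integers $0\leq n_a\leq Cn$. Set $k_a=\lceil n_a/k\rceil$. If necessary, increase one of the $k_a$ by one, so that $z=\sum_ak_aa\neq0$. Then $z$ lies in a finite subset of $\mathcal Z$ that depends only on $J$.

The site $kz$ is reached from $x$ by $\#\A_0$ straight segments of at most $2k$ steps each. They start within distance $Bk$ of the origin, for some $B=B(J)$. For large $n$, \eqref{eq:segments} therefore gives
\[
K_\lambda(0,kz)\geq e^{-\lambda n}M^n(0,x)\,e^{-C'k},\qquad C'=(8c+2|\lambda|)\,\#\A_0.
\]
There are $O(n^d)$ possible sites $x$. Using \eqref{eq:kingman}, we obtain
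\[
\limsup_{n\to\infty}n^{-1}\log m_n(0)\leq\lambda+2C'/J.
\]
We conclude by letting $J\to\infty$ and then $\lambda\downarrow\beta$. \qed

\section{Proof of Lemma \ref{lem:dich}}\label{app:dich}

Suppose first that some nonzero $\ell'\in\mathcal W$ is not admissible, and let $\ell=-\ell'$. Then $\ell\cdot a\geq0$ on $\A_0$, and hence on $\A$. The inequality is strict for some $a\in\A_0$, because $\A_0$ spans $\mathcal W$. So (H) holds.

Suppose now that every nonzero vector of $\mathcal W$ is admissible and that (T) fails. Then almost surely $M^j(y,y)\leq1$ for all $j$ and $y$. For a finite set $B\subset\Z^d$, let $M_B$ be the restriction of $M$ to $B\times B$. The traces of its powers are bounded, so its spectral radius is at most $1$.

Let $\Sigma$ be the set of vectors $\mu$ in the support of the law of $\mu_0$ such that $\mu(a)>0$ on $\A_0$. Almost surely, $\mu_0\in\Sigma$. By independence and the continuity of the spectral radius, $M_B$ has spectral radius at most $1$ for every choice of $(\mu_x)_{x\in B}$ in $\Sigma^B$. Hence $\det(r\,\mathrm{Id}-M_B)>0$ for all $r>1$. This determinant is affine in each $\mu_x$, so it stays positive when the $\mu_x$ are chosen in the convex hull of $\Sigma$. The spectral radius of a non-negative matrix is an eigenvalue, so it is still at most $1$ for these choices.

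Take every $\mu_x$ equal to the same element $\bar\mu$ of the convex hull. The diagonal entries of a non-negative matrix are bounded by its spectral radius. Choosing $B$ large, we get $\bar\mu^{*n}(0)\leq1$ for all $n$. Consider the convex function
\[
\phi_{\bar\mu}(\ell)=\sum_{a\in\A}\bar\mu(a)e^{-\ell\cdot a},\qquad\ell\in\mathcal W.
\]
It tends to infinity at infinity, since all nonzero vectors of $\mathcal W$ are admissible. Let $\ell_*$ be a minimizer. The probability measure $p(a)=\bar\mu(a)e^{-\ell_*\cdot a}/\phi_{\bar\mu}(\ell_*)$ is centred and finitely supported, so $\limsup p^{*n}(0)^{1/n}=1$ by the local limit theorem. Since $\bar\mu^{*n}(0)=\phi_{\bar\mu}(\ell_*)^np^{*n}(0)$, we obtain $\min\phi_{\bar\mu}\leq1$.

For $\mu^1,\dots,\mu^k\in\Sigma$, the minimax theorem now gives
\[
\min_{\ell\in\mathcal W}\max_i\phi_{\mu^i}(\ell)=\max_t\min_{\ell\in\mathcal W}\sum_it_i\phi_{\mu^i}(\ell)\leq1,
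\]
where $t$ runs over the probability vectors. The compact sets $\{\phi_\mu\leq1\}$, $\mu\in\Sigma$, thus have the finite intersection property. Let $\ell$ be a common point. Then $\sum_{u\in V_n}e^{-\ell\cdot X_u}$ is a non-negative supermartingale under $P_0^\omega$, so it is almost surely bounded. If $\ell\neq0$, this gives (H).

If $\ell=0$, every individual has at most one child on average. Reveal the offspring vectors one at a time, in breadth-first order. The number of individuals waiting to be treated is an integer-valued non-negative supermartingale, so it is eventually constant. Only finitely many individuals then have two children or more. By Lemma \ref{lem:fresh}(2), this contradicts $\PA(\Surv)>0$. \qed

\end{document}
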